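\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\DeclarePairedDelimiter\norm\lVert\rVert
\DeclarePairedDelimiter\inp\langle\rangle
\newcommand{\R}{\mathbb R}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vB}{\mathcal B}
\newcommand{\vE}{\mathcal E}
\newcommand{\vF}{\mathcal F}
\newcommand{\vH}{\mathcal H}
\newcommand{\vO}{\mathcal O}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Long-range stationary Stark scattering]{Stationary scattering theory for $1$-body Stark operators with long-range potentials}
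\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct stationary wave operators at every energy for Stark Hamiltonians with long-range perturbations, and we prove their completeness. The long-range part need not decay and need not be regular across the field. We only impose a Dini condition on its derivative along the field, and this condition is sharp. The comparison system is a unitary one-way evolution in the field direction. We obtain generalized Fourier transforms and describe all generalized eigenfunctions of minimal growth. Under conditions on one or two transverse derivatives the asymptotics take an explicit WKB form, and examples show that the exponents in these conditions cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and write the points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$. On $\vH=L^2(\R^d)$ we consider
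\[
H=H_0+q,\qquad H_0=\tfrac12p^2-x,\quad p=-\i\nabla .
\]
A classical particle reaches a large abscissa $x$ at about the time $\sqrt{2x}$. Accordingly $q$ is of short range when it decays faster than $x^{-1/2}$.

For short-range potentials Adachi, Itakura, Ito and Skibsted \cite{AIIS2} constructed complete stationary wave operators at every energy, diagonalized $H$, and determined the generalized eigenfunctions of minimal growth. Ito and Skibsted \cite{IS1} went on to analyze the scattering matrix for smooth short-range potentials. The limiting absorption principle of \cite{AIIS1} holds for a much larger class, and time-dependent modified wave operators for smooth long-range potentials are classical \cite{JY,Gr,Wh}. To our knowledge, however, there has been no long-range theory at fixed energy for $d\ge2$. Without a field such a theory is available for $C^2$ potentials \cite{IS2}.

We remove the short-range assumption from \cite{AIIS2}. Our hypothesis on the long-range part $q_1$ is essentially
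\[
\sum_n\ \sup_{4^n\le x\le4^{n+1},\ y\in\R^{d-1}}|\partial_xq_1(x,y)|<\infty .
\]
This cannot be weakened within monotone majorants: for every non-summable one, even the limiting absorption principle can fail. The theory also holds for the class for which the limiting absorption principle is proved in \cite{AIIS1}. In this generality the asymptotics cannot be described by a phase function. They can if, for instance, $q_1$ is bounded and for some $\delta>0$ and $x\geq2$
\[
\nabla_yq_1=\vO(x^{-3/4-\delta}),\qquad\text{or}\qquad
\nabla_yq_1=\vO(x^{-1/2-\delta})\ \text{ and }\ \nabla_y^2q_1=\vO(x^{-1-\delta}).
\]
We then obtain the WKB asymptotics of \cite{AIIS2} with an energy-independent correction to the phase. The exponents $3/4$ and $1$ are sharp.

The method of \cite{AIIS2} rests on strong radiation condition bounds. We neither use nor extend those bounds, and we prove no rates of convergence. Instead we treat the eigenequation as an ordinary differential equation in $x$ with operator coefficients. We split its solutions into outgoing and incoming parts by an operator square root, and we control the errors by smoothness estimates in the sense of Kato.

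Several ideas come from elsewhere. An evolution equation in the transverse variables was used as a WKB correction by Denisov \cite{De}, for Schr\"odinger operators without a field. Our a priori bound is a Carleman estimate in the spirit of \cite{Da}. For weights depending only on $x$ see \cite{Yj}, and for Dini conditions in the limiting absorption principle see \cite{La}. We regularize potentials in the manner of \cite[Lemma 30.1.1]{Ho}. The second half of Section~\ref{sec:wkb} is a version of the long-range theory of Derezi\'nski and G\'erard \cite{DG1,DG2}. The counterexamples adapt constructions of von Neumann and Wigner \cite{NW} and of Yafaev \cite{Yf}.

Section~\ref{sec:results} contains the hypotheses, the theorems and two key propositions. Section~\ref{sec:oneway} studies the comparison system. In Section~\ref{sec:reduction} we derive the general theory from the key propositions, which are proved in Section~\ref{sec:key}. The WKB asymptotics and the counterexamples occupy Sections~\ref{sec:wkb} and~\ref{sec:examples}.

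\section{Settings and results}\label{sec:results}

\subsection{Settings}

\subsubsection{Coordinates and conditions}
We set
\[
r=(x^2+y^2)^{1/2},\quad t=\max\{1,2x\}^{1/2},\quad f=\max\{1,r+x\}^{1/2},\quad g=y/f ,
\]
so that $t\le f$. For $r+x>1$ the pair $(f,g)$ is the system of parabolic coordinates of \cite{AIIS2}. There $f^2+g^2=2r$, $f^2-g^2=2x$, and
\[
|\nabla f|^2=\tfrac1{2r},\quad \Delta f=\tfrac{d-2}{2fr},\quad \d x\d y=J^{-1}\d f\d g,\quad J=f^{2-d}(f^2+g^2)^{-1}.
\]
Let $I_n=\{x\in\R\mid 2^n\le t<2^{n+1}\}$ for $n\ge0$. A measurable function $\omega\ge0$ on $[2,\infty)$ is called \emph{summable} if $\sum_{n\ge1}\sup_{I_n}\omega<\infty$. We fix $\chi\in C^\infty(\R)$ with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{cond}\label{cond:main}
One has $q=q_1+q_2+q_3$ with real measurable $q_j$, and the following holds.
\begin{enumerate}
\item $q_1$ and $q_2$ are bounded on every half-space $\{x<X\}$, $q_1$ is locally Lipschitz in $x\ge2$ for each $y$, and for some summable $\omega$
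\[
|\partial_xq_1|+t|q_2|\le\omega(x)\quad\text{for }x\ge2 .
\]
\item $q_3$ has compact support, and $q_3(1-\Delta)^{-1}$ is compact.
\item For $\lambda\in\R$, a solution $\phi\in L^2_\loc$ of $(H-\lambda)\phi=0$ vanishing on a non-empty open set vanishes identically.
\end{enumerate}
\end{cond}

Item (3) is automatic if $q_3=0$. The potentials of \cite{AIIS2} satisfy Condition~\ref{cond:main} with $q_1=0$. Further examples are $q_1=\inp r^{-\delta}$ and $q_1=t^{2-\delta}v(y)$, for any $\delta>0$ and any bounded measurable real $v$.

We also consider the following condition, which allows growth in all directions. Up to the way $f$ is regularized, it is the hypothesis for the limiting absorption principle in \cite{AIIS1}.

\begin{cond}\label{cond:aiis}
One has $q=q_1+q_2+q_3$ with real measurable $q_j$, $q_1\in C^1(\R^d)$, and items (2) and (3) of Condition~\ref{cond:main} hold. For some $\delta>0$
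\[
|q_1|\le Cf^{-\delta}r,\qquad |q_2|\le Cf^{-1-\delta},\qquad |\nabla q_1|\le Cf^{-1-\delta}r^{1/2}\ \text{ for }r+x\ge1 .
\]
Moreover $q-x\to\infty$ as $x\to-\infty$, uniformly on each set $\{f\le f_0\}$.
\end{cond}

Condition~\ref{cond:main} is assumed unless we say otherwise. Under either condition $H$ is essentially self-adjoint on $C_c^\infty(\R^d)$, see Subsection~\ref{subsec:cut} and \cite{AIIS1}. We write $R(z)=(H-z)^{-1}$. Inner products are antilinear in the first entry.

\subsubsection{Besov spaces}
With $F_n=1_{\{2^n\le t<2^{n+1}\}}$, let $\vB$ and its dual $\vB^*$ be the spaces defined by the norms
\[
\norm\psi_\vB=\sum_{n\ge0}2^{n/2}\norm{F_n\psi},\qquad
\norm\phi_{\vB^*}=\sup_{n\ge0}2^{-n/2}\norm{F_n\phi}.
\]
The closed subspace $\vB_0^*\subset\vB^*$ is given by $2^{-n/2}\norm{F_n\phi}\to0$. Replacing $F_n$ by $F_n^f=1_{\{2^n\le f<2^{n+1}\}}$ gives the parabolic spaces $\vB(f)$, $\vB^*(f)$, $\vB_0^*(f)$ of \cite{AIIS1,AIIS2}. Since $t\le f$,
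\begin{equation}\label{eq:incl}
\vB(f)\subset\vB,\qquad \vB^*\subset\vB^*(f),\qquad \vB_0^*\subset\vB_0^*(f).
\end{equation}

\subsubsection{One-way comparison system}
We regard functions on $\R^d$ as functions of $x$ with values in $\Sigma=L^2(\R^{d-1})$, and a prime denotes $\partial_x$. For $x\ge2$ and $\lambda\in\R$ define the following self-adjoint operators on $\Sigma$:
\[
h=\tfrac12p_y^2+q_1(x,\cdot),\qquad s=(h-\lambda)/x .
\]
If $q_2=q_3=0$, the eigenequation reads $\phi''+t^2(1-s)\phi=0$. Fix a real $k\in C_c^\infty(\R)$ with $k(\tau)=\sqrt{1-\tau}$ for $|\tau|\le1/2$. The bounded self-adjoint operator $k(s)$ is norm continuous in $(x,\lambda)$. Hence
\[
(U_\lambda^\pm)'=\pm\i\,t\,k(s)U_\lambda^\pm,\qquad U^\pm_\lambda(2)=1,
\]
defines unitary operators on $\Sigma$. Our outgoing and incoming comparison waves are
\begin{equation}\label{eq:comp}
\phi_\lambda^\pm[\xi]=(2\pi)^{-1/2}1_{\{x\ge2\}}\,t^{-1/2}U_\lambda^\pm(x)\xi,\qquad\xi\in\Sigma .
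\end{equation}
Since $\d x=t\,\d t$, we have $\norm{\phi_\lambda^\pm[\xi]}_{\vB^*}=(2\pi)^{-1/2}\norm\xi$. Complex conjugation interchanges the two signs, so in proofs we often treat only one.

\subsection{Main results}

\subsubsection{Stationary scattering theory}

\begin{thm}\label{thm:wave}
\begin{enumerate}
\item For $\lambda\in\R$ and $\psi\in\vB$ the limits $R(\lambda\pm\i0)\psi$ exist in the weak-star topology of $\vB^*$, and in this topology they are continuous in $\lambda$. The operators $R(\lambda\pm\i0)\colon\vB\to\vB^*$ are locally uniformly bounded.
\item For every $\lambda\in\R$ there are unique bounded operators $\vF^\pm(\lambda)\colon\vB\to\Sigma$ such that for all $\psi\in\vB$
\begin{equation}\label{eq:wave}
R(\lambda\pm\i0)\psi\mp2\pi\i\,\phi_\lambda^\pm[\vF^\pm(\lambda)\psi]\in\vB_0^* .
\end{equation}
\item The maps $(\lambda,\psi)\mapsto\vF^\pm(\lambda)\psi$ are continuous from $\R\times\vB$ to $\Sigma$.
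\item The operators $\vF^\pm(\lambda)$ are surjective, and
\begin{equation}\label{eq:parseval}
\vF^\pm(\lambda)^*\vF^\pm(\lambda)=\delta(H-\lambda):=\tfrac1{2\pi\i}\bigl(R(\lambda+\i0)-R(\lambda-\i0)\bigr).
\end{equation}
\end{enumerate}
\end{thm}

The $\vF^\pm(\lambda)$ are the \emph{stationary wave operators}. By (4) there is a unique unitary operator $S(\lambda)$ on $\Sigma$, the \emph{scattering matrix}, with $\vF^+(\lambda)=S(\lambda)\vF^-(\lambda)$. By (3) it is strongly continuous in $\lambda$.

\subsubsection{Generalized Fourier transforms}

\begin{thm}\label{thm:fourier}
The maps $\psi\mapsto\vF^\pm(\cdot)\psi$ extend to unitary operators $\vF^\pm\colon\vH\to L^2(\R,\d\lambda;\Sigma)$, which transform $H$ into multiplication by $\lambda$.
\end{thm}

\subsubsection{Generalized eigenfunctions of minimal growth}
Let $\vE_\lambda=\{\phi\in\vB^*\mid(H-\lambda)\phi=0\}$.

\begin{thm}\label{thm:eigen}
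Let $\lambda\in\R$. Each of $\phi\in\vE_\lambda$, $\xi_+\in\Sigma$, $\xi_-\in\Sigma$ may be prescribed, and it then determines the other two uniquely through the relation
\begin{equation}\label{eq:asym}
\phi-\phi_\lambda^+[\xi_+]-\phi_\lambda^-[\xi_-]\in\vB_0^* .
\end{equation}
For such a triple
\[
\phi=\vF^\pm(\lambda)^*\xi_\pm,\qquad \xi_+=S(\lambda)\xi_-,\qquad
\norm{\xi_\pm}=\pi^{1/2}\lim_{n\to\infty}2^{-n/2}\norm{F_n\phi}.
\]
In particular $\vF^\pm(\lambda)^*\colon\Sigma\to\vE_\lambda$ are topological isomorphisms, and $\delta(H-\lambda)$ maps $\vB$ onto $\vE_\lambda$.
\end{thm}

\subsubsection{Parabolic spaces and WKB asymptotics}
The \emph{parabolic version} of a statement is obtained by substituting $\vB(f)$, $\vB^*(f)$, $\vB_0^*(f)$, $F_n^f$ for $\vB$, $\vB^*$, $\vB_0^*$, $F_n$. For $R_0\geq8$ so large that $q_3=0$ on $\{x\ge R_0/4\}$, put
\[
\eta_j=\bigl(1-\chi(jx/R_0)\bigr)\chi\bigl(|y|/(jx)\bigr),\qquad j=1,4 ,
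\]
extended by zero to $x\le0$.

\begin{thm}\label{thm:parabolic}
The parabolic versions of Theorems~\ref{thm:wave}--\ref{thm:eigen} hold
\begin{enumerate}
\item under Condition~\ref{cond:main};
\item under Condition~\ref{cond:aiis}, with \eqref{eq:comp} built from $\eta_4q_1$ in place of $q_1$.
\end{enumerate}
In case (1), every solution of $(H-\lambda)\phi=0$ with $\liminf_{R\to\infty}R^{-1/2}\int_{r<R}|\phi|^2<\infty$ belongs to $\vB^*$.
\end{thm}

For $t\ge2$ set $Q(t,y)=q_1(t^2/2,y)$ and $\theta_\lambda(t)=\frac13t^3+\lambda t$. Let $P(t)$ be the unitary propagator on $\Sigma$ given by
\[
\i\partial_tP=(\tfrac12p_y^2+Q)P,\qquad P(2)=1 .
\]

\begin{thm}\label{thm:wkb}
Assume Condition~\ref{cond:main}, that $q_1$ is bounded, and that $\int_2^\infty\norm{\nabla_yQ}_\infty\d t<\infty$.
\begin{enumerate}
\item Theorems~\ref{thm:wave}--\ref{thm:eigen} and their parabolic versions hold with $U_\lambda^+$ replaced by $\e^{\i\theta_\lambda(t)}P(t)$ and $U_\lambda^-$ by the complex conjugate of this operator.
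\item Assume in addition that
\[
\text{\rm(a)}\ \int_2^\infty t\norm{\nabla_y^2Q}_\infty\d t<\infty\qquad\text{or}\qquad
\text{\rm(b)}\ \int_2^\infty t^{1/2}\norm{\nabla_yQ}_\infty\d t<\infty .
\]
Then there is a real continuous function $\sigma$, independent of $\lambda$, such that the parabolic versions hold with \eqref{eq:comp} replaced by
\begin{equation}\label{eq:wkb}
\phi_\lambda^\pm[\xi]=(2\pi)^{-1/2}\e^{\mp\i\pi d/4}\,1_{\{f\ge2\}}J^{1/2}\e^{\pm\i(\theta_\lambda(f)+\sigma(f,g))}\xi(\pm g).
\end{equation}
In case {\rm(b)} one may take $\sigma(f,g)=-\int_2^fQ(\tau,\tau g)\,\d\tau$.
\end{enumerate}
\end{thm}

\begin{remarks*}
1) In case (2), the relation \eqref{eq:wave} and the Cauchy--Schwarz inequality give, with convergence in $\Sigma$,
\[
\vF^\pm(\lambda)\psi=\frac{\pm\e^{\pm\i\pi d/4}}{\i\sqrt{2\pi}}\lim_{\rho\to\infty}\frac1\rho\int_\rho^{2\rho}\bigl(J^{-1/2}\e^{\mp\i(\theta_\lambda+\sigma)}R(\lambda\pm\i0)\psi\bigr)(f,\pm\cdot)\,\d f .
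\]
For $q_1=0$ we have $\sigma=0$. We thus recover Theorems 2.2, 2.4 and 2.5 of \cite{AIIS2}, apart from the auxiliary formula there expressing $\xi_\pm$ through $p_f\phi$.

2) Case (a) covers $|\partial^\alpha q_1|\le Cf^{-\delta-|\alpha|}$, $|\alpha|\le2$, for every $\delta>0$.
\end{remarks*}

\subsubsection{Sharpness}
Let $\omega_0$ be positive and non-increasing on $[1,\infty)$. If $\int_1^\infty\omega_0(\tau)\,\d\tau/\tau<\infty$, a bounded smooth $q$ satisfies Condition~\ref{cond:main} as soon as either $f|q|\le\omega_0(f)$ or $|\partial_xq|\le\omega_0(f)$. If the integral diverges, even both bounds together are insufficient.

\begin{thm}\label{thm:sharp}
Let $\lambda\in\R$.
\begin{enumerate}
\item If $\int_1^\infty\omega_0(\tau)\,\d\tau/\tau=\infty$, there is a smooth real $q$ with $f|q|+|\nabla q|\le\omega_0(f)$ and $\vE_\lambda\cap\vB_0^*\ne\{0\}$. For this $q$, Theorem~\ref{thm:eigen} fails and $R(\lambda+\i\mu)\colon\vB\to\vB^*$ is not uniformly bounded as $\mu\downarrow0$.
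\item For each of the two families of bounds ($|\alpha|\le2$)
\[
|\partial^\alpha q|\le Cf^{-1-|\alpha|/2}(\log 2f)^{2-|\alpha|},\qquad
|\partial^\alpha q|\le Cf^{-|\alpha|}(\log2f)^{-3/2+|\alpha|/4},
\]
there is a smooth $q=q_1$ that obeys it and satisfies the hypotheses of Theorem~\ref{thm:wkb}(1), but for which the parabolic version of \eqref{eq:wave} fails with \eqref{eq:wkb} for every real $\sigma$.
\end{enumerate}
\end{thm}

The second family shows that, given the other hypotheses, $\nabla_y^2q_1=\vO(f^{-2}(\log2f)^{-a})$ suffices for \eqref{eq:wkb} precisely when $a>1$.

\subsection{Key estimates}
Put $H_1=H-q_3$.

\begin{proposition}\label{prop:apriori}
\begin{enumerate}
\item For a compact interval $I$ there is $C$ such that $\norm\phi_{\vB^*}\le C\norm{(H_1-z)\phi}_\vB$ whenever $\Re z\in I$, $|\Im z|\le1$, $\phi\in\vB_0^*$ and $(H_1-z)\phi\in\vB$.
\item If $\lambda\in\R$, $\phi\in\vB^*$ and $(H-\lambda)\phi\in\vB$, then $t^{-3/2}\nabla_y\phi\in\vH$.
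\item $\vE_\lambda\cap\vB_0^*=\{0\}$ for all $\lambda\in\R$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:split}
If $\lambda\in\R$, $\phi\in\vB^*$ and $(H-\lambda)\phi\in\vB$, there are unique $\xi_\pm=\xi_\pm(\phi)\in\Sigma$ satisfying \eqref{eq:asym}. For two such functions, with $\psi_j=(H-\lambda)\phi_j$,
\begin{equation}\label{eq:green}
\inp{\phi_1,\psi_2}-\inp{\psi_1,\phi_2}=\tfrac1{2\pi\i}\bigl(\inp{\xi_+(\phi_1),\xi_+(\phi_2)}-\inp{\xi_-(\phi_1),\xi_-(\phi_2)}\bigr).
\end{equation}
\end{proposition}

\section{One-way evolution}\label{sec:oneway}

From now on $z=\lambda+\i\mu$ with $|\mu|\le1$, and all bounds are locally uniform in $\lambda$. The letter $\omega$ denotes a summable function that may be enlarged from line to line. A summable $\omega$ tends to zero and satisfies $\int_2^\infty\omega\,\d x/x<\infty$. The functions $t^{-1}$ and $x^{-1}\int_2^x\omega$ are again summable. In particular $|q_1|\le x\omega$ for $x\ge2$. Note also that $1_{\{x\ge2\}}t^{-1}\omega$ maps $\vB^*$ into $\vB$.

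\subsection{Cut-off estimates}\label{subsec:cut}
Let $\phi,\psi\in L^2_\loc$ with $(H-z)\phi=\psi$. Since $q_3$ is infinitesimally $\Delta$-bounded, $\phi\in H^2_\loc$. For real Lipschitz $\zeta$ of compact support,
\begin{equation}\label{eq:ims}
\tfrac12\norm{\nabla(\zeta\phi)}^2+\inp{\zeta\phi,(q-x-\lambda)\zeta\phi}=\tfrac12\norm{|\nabla\zeta|\phi}^2+\Re\inp{\zeta\phi,\zeta\psi}.
\end{equation}
As $x+\lambda-q_1-q_2\le Ct^2$, this gives
\begin{equation}\label{eq:cacc}
\norm{\zeta\nabla\phi}\le C\bigl(\norm{t\zeta\phi}+\norm{|\nabla\zeta|\phi}+\norm{t^{-1}\zeta\psi}\bigr).
\end{equation}
Let $\chi_R=\chi(r/R)$, $R\ge1$. Inserting $\chi_R$ and letting $R\to\infty$, we may also use cut-offs depending only on $x$. Hence, if $\phi\in\vB^*$ and $\psi\in\vB$, then $t^{-1}\nabla\phi\in\vB^*$, and $\phi$ is of class $H^2$ on every slab $\{a<x<b\}$. Since $[H,\chi_R]\phi$ is supported in $\{t\le2R^{1/2}\}$, \eqref{eq:cacc} also yields
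\begin{equation}\label{eq:ball}
\norm{[H,\chi_R]\phi}_\vB\le CR^{-1/4}\bigl(\norm{1_{\{r<3R\}}\phi}+\norm\psi\bigr).
\end{equation}
If $\phi,\psi\in\vH$, it follows that $\chi_R\phi\to\phi$ in the graph norm. Thus $H$ is essentially self-adjoint on $C_c^\infty$, and its domain is the maximal one. All of this applies to $H_1$ as well.

\subsection{Regularization}
We use the Helffer--Sj\"ostrand formula
\[
m(A)=\int_{\mathbb C}(A-\nu)^{-1}\,\d\mu_m(\nu),\qquad m\in C_c^\infty(\R),
\]
where $\mu_m$ has compact support and integrates every power of $|\Im\nu|^{-1}$. It implies, for self-adjoint $A,A_1$ and bounded $B$,
\begin{equation}\label{eq:lip}
\norm{m(A)-m(A_1)}\le C\norm{A-A_1},\qquad\norm{[m(A),B]}\le C\norm{[A,B]}.
\end{equation}

Call a unitary family $W_\lambda(x)$ \emph{equivalent} to $U_\lambda^+(x)$ if $U_\lambda^+(x)^*W_\lambda(x)$ converges strongly, as $x\to\infty$, to a unitary $T(\lambda)$ that is strongly continuous in $\lambda$. This is an equivalence relation. The wave \eqref{eq:comp} built from $W_\lambda$ and $\xi$ differs from $\phi_\lambda^+[T(\lambda)\xi]$ by an element of $\vB_0^*$. Therefore Theorems~\ref{thm:wave}--\ref{thm:eigen}, their parabolic versions and Proposition~\ref{prop:split} carry over to any equivalent family and its complex conjugate.

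\begin{lemma}\label{lem:reg}
There is a real $V\in C^2(\R;L^\infty(\R^{d-1}))$ with $V=0$ for $x\le2$, $|V'|\le1/8$, and
\[
|V'|+t^{-1}|V''|+x^{-1}|V|+t|q_1-V|\le\omega\quad\text{for }x\ge2 .
\]
The evolution defined with $V$ in place of $q_1$ is equivalent to $U_\lambda^+$.
\end{lemma}

\begin{proof}
Take $0\le\varrho\in C_c^\infty((0,1))$ of integral one, and set
\[
V_0(x,y)=\int\varrho(\tau)q_1(x+\tau/t,y)\,\d\tau .
\]
Then $t|V_0-q_1|\le\omega$, and
\[
V_0'(x,y)=\int t\varrho(t(a-x))\bigl(1-(a-x)t^{-2}\bigr)(\partial_xq_1)(a,y)\,\d a .
\]
The kernel and its $x$-derivative have $L^1(\d a)$-norms $\vO(1)$ and $\vO(t)$. Hence $V=(1-\chi(x/x_0))V_0$ has the required properties for large $x_0$. By \eqref{eq:lip} the two generators differ by at most $\omega/x$ in norm. Cook's argument gives the equivalence, with convergence in norm.
\end{proof}

In the rest of Section~\ref{sec:oneway} and in Sections~\ref{sec:reduction} and~\ref{sec:key}, whenever Condition~\ref{cond:main} is in force, we may therefore assume $q_1=V$, the difference being absorbed in $q_2$. Then $q_2$ is bounded, $s\ge-\omega$, and as forms
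\begin{equation}\label{eq:sform}
p_y^2/(2x)-\omega\le s\le|s|\le p_y^2/(2x)+\omega .
\end{equation}

\subsection{Propagation estimates}
A dot denotes the derivative of a scalar function. For $G=(s-\nu)^{-1}$ we have $G'=x^{-1}G(s-V')G$ and $sG=1+\nu G$. Hence for $m\in C_c^\infty(\R)$ the operator $m(s)$ is $C^2$ in norm, its $x$-derivatives are norm continuous in $(x,\lambda)$, and
\begin{equation}\label{eq:der}
m(s)'=-x^{-1}s\,\dot m(s)+\vO(\omega/x),\qquad m(s)''=\vO(t\omega/x).
\end{equation}

\begin{lemma}\label{lem:prop}
Let $U=U_\lambda^\pm$.
\begin{enumerate}
\item For $\xi\in\Sigma$, $\int_2^\infty\norm{|s|^{1/2}1_{\{|s|\le1/2\}}U\xi}^2\,\d x/x\le C\norm\xi^2$.
\item For $\xi\in H^2(\R^{d-1})$, $\norm{sU\xi}\le C_\xi\,\omega$.
\item For $\xi\in\Sigma$ and $\epsilon>0$, $\norm{1_{\{|y|>\epsilon x\}}U(x)\xi}\to0$ as $x\to\infty$.
\item If $\phi$ satisfies \eqref{eq:asym}, then
\begin{equation}\label{eq:norm}
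\norm{\xi_+}^2+\norm{\xi_-}^2=2\pi\lim_{n\to\infty}2^{-n}\norm{F_n\phi}^2 .
\end{equation}
The parabolic version of this statement holds too.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a real $m\in C_c^\infty(\R)$ with $\dot m\le0$ on $[0,\infty)$ and $\dot m=-1$ on $[0,1/2]$. Since $s\ge-\omega$, we have $-s\dot m(s)\ge|s|1_{\{|s|\le1/2\}}-C\omega$. As $m(s)$ commutes with the generator of $U$, the derivative of the bounded function $\inp{U\xi,m(s)U\xi}$ is $\inp{U\xi,m(s)'U\xi}$. Integrate and use \eqref{eq:der}.

(2) The bounded operator $h_\epsilon=h(1+\i\epsilon h)^{-1}$ commutes with $k(s)$, and $\norm{h_\epsilon'}\le\norm{V'}_\infty$. Hence $\norm{h_\epsilon U\xi}\le\norm{h(2)\xi}+\norm\xi\int_2^x\omega$. Let $\epsilon\to0$ and divide by $x$.

(3) We may assume $\xi\in H^2$. By (2) and \eqref{eq:sform}, $\norm{p_yGU\xi}^2\le C_\xi x\omega|\Im\nu|^{-2}$. Let $\zeta=1-\chi(|y|/R)$. Then $[\zeta,G]=G[s,\zeta]G$ and $[s,\zeta]=(2\i x)^{-1}(p_y\cdot\nabla\zeta+\nabla\zeta\cdot p_y)$. Consequently
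\[
|\inp{U\xi,\zeta U\xi}'|=t\,|\inp{U\xi,[\zeta,k(s)]U\xi}|\le C_\xi R^{-1}\omega^{1/2}.
\]
Integrate from $2$ to $x$, take $R=\epsilon x/2$, and use $\omega\to0$.

(4) We may assume $\xi_\pm\in H^2$. By (2), the function $c=\inp{U_\lambda^+\xi_+,U_\lambda^-\xi_-}$ satisfies $c'=-2\i t(c+o(1))$. An integration by parts gives $2^{-n}\int_{I_n}c\,\d x/t\to0$, which proves \eqref{eq:norm}. Next, $F_n^f-F_n$ is supported in $\{t<2^{n+1}\}$. On $\{x\ge2,\ |y|\le\epsilon x\}$ we have $t\le f\le(1+\epsilon)t$, so there it is supported in $t$-intervals of total length $\vO(\epsilon2^n)$. By (3) we get $2^{-n/2}\norm{(F_n^f-F_n)\phi_\lambda^\pm[\xi]}\to0$, and the parabolic version follows.
\end{proof}

\subsection{Quasi-modes}
For $x\ge2$ the Liouville variables $u=t^{1/2}\phi$ and $v=t^{-1}u'$ satisfy
\begin{equation}\label{eq:liou}
u'=tv,\qquad v'+t(1-s)u=-t^{-1/2}\bigl(2(H_0+V-\lambda)+\tfrac5{16}x^{-2}\bigr)\phi .
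\end{equation}
Fix a real $\vartheta\in C_c^\infty((-1/2,1/2))$ equal to $1$ near $0$, so that $k(s)^2\vartheta(s)=(1-s)\vartheta(s)$. For $\xi\in H^2(\R^{d-1})$ put
\[
\Phi_\lambda^\pm[\xi]=\bigl(1-\chi(x/2)\bigr)\vartheta(s)\phi_\lambda^\pm[\xi],\qquad
\Psi_\lambda^\pm[\xi]=(H-\lambda)\Phi_\lambda^\pm[\xi].
\]

\begin{lemma}\label{lem:quasi}
The function $\Phi=\Phi_\lambda^\pm[\xi]$ satisfies $\Phi-\phi_\lambda^\pm[\xi]\in\vB_0^*$ and
\begin{equation}\label{eq:quasi}
\norm{(H_1-\lambda)\Phi}_\Sigma+t^{-1}\norm{t^{-1}\Phi'\mp\i\Phi}_\Sigma\le C_\xi\,\omega\,t^{-3/2}.
\end{equation}
The map $\lambda\mapsto\Psi_\lambda^\pm[\xi]\in\vB$ is continuous, and $\lambda\mapsto\Phi_\lambda^\pm[\xi]\in\vB^*$ is weak-star continuous.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:prop}(2). For $u=\vartheta(s)U\xi$ we compute
\begin{align*}
v&=\pm\i(k\vartheta)(s)U\xi+t^{-1}\vartheta(s)'U\xi,\\
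v'+t(1-s)u&=\bigl(\pm\i(k\vartheta)(s)'\pm\i\vartheta(s)'k(s)+(t^{-1}\vartheta(s)')'\bigr)U\xi .
\end{align*}
By \eqref{eq:der} and Lemma~\ref{lem:prop}(2), $v\mp\i u=\vO(\omega)$ and $v'+t(1-s)u=\vO(\omega/x)$. Together with \eqref{eq:liou} and $t|q_2|\le\omega$ this gives \eqref{eq:quasi}.

A function of $x\geq2$ whose $\Sigma$-norm is at most $\omega t^{-3/2}$ lies in $\vB$. For fixed $x$, both $\Phi$ and $(H_1-\lambda)\Phi$ are continuous in $\lambda$. By dominated convergence $(H_1-\lambda)\Phi$ is continuous in $\vB$ and $\Phi$ is weak-star continuous. By elliptic regularity $\Phi$ is continuous in $H^2_\loc$, so $q_3\Phi$ is continuous in $\vB$.
\end{proof}

\section{Reduction to the key estimates}\label{sec:reduction}

In this section we take Propositions~\ref{prop:apriori} and~\ref{prop:split} for granted.

\subsection{Limiting absorption}
For given $\psi\in\vB$, the equation $(H-\lambda)\phi=\psi$ has at most one solution $\phi\in\vB^*$ with $\xi_-(\phi)=0$. Indeed, by \eqref{eq:green} the difference of two such solutions also has $\xi_+=0$, and Proposition~\ref{prop:apriori}(3) applies.

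\begin{lemma}\label{lem:out}
Let $z_j=\lambda_j+\i\mu_j\to\lambda\in\R$ with $\mu_j>0$, let $\psi_j\to\psi$ in $\vB$, and suppose $R(z_j)\psi_j\to\phi$ weak-star in $\vB^*$. Then $(H-\lambda)\phi=\psi$ and $\xi_-(\phi)=0$.
\end{lemma}

\begin{proof}
The functions $R(z_j)\psi_j$ are bounded in $H^2_\loc$, and the equation passes to the limit. Let $\xi\in H^2$ and $\Phi_j=\Phi_{\lambda_j}^-[\xi]$. Then
\[
(H-\bar z_j)\e^{-\mu_jt}\Phi_j=\e^{-\mu_jt}\Bigl(\Psi_{\lambda_j}^-[\xi]+\mu_j(t^{-1}\Phi_j'+\i\Phi_j)-\tfrac12(\mu_j^2t^{-2}+\mu_jt^{-3})\Phi_j\Bigr).
\]
Since $\mu_j\e^{-\mu_jt}\le t^{-1}$, Lemma~\ref{lem:quasi} and dominated convergence show that this tends to $\Psi_\lambda^-[\xi]$ in $\vB$. Moreover $\e^{-\mu_jt}\Phi_j$ lies in the domain of $H$ and tends weak-star to $\Phi_\lambda^-[\xi]$. Passing to the limit in
\[
\inp{\e^{-\mu_jt}\Phi_j,\psi_j}=\inp{(H-\bar z_j)\e^{-\mu_jt}\Phi_j,R(z_j)\psi_j}
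\]
gives $\inp{\Phi_\lambda^-[\xi],\psi}=\inp{\Psi_\lambda^-[\xi],\phi}$. By \eqref{eq:green} this means $\inp{\xi,\xi_-(\phi)}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}(1)]
We claim that for $\lambda$ in a compact interval and $0<\mu\le1$
\begin{equation}\label{eq:lap}
\norm{R(z)\psi}_{\vB^*}\le C\norm\psi_\vB .
\end{equation}
Otherwise there are $\phi_j=R(z_j)\psi_j$ with $\norm{\phi_j}_{\vB^*}=1$ and $\psi_j\to0$ in $\vB$. Along a subsequence, $z_j$ converges, necessarily to a real point, and $\phi_j\to\phi$ weak-star. By Lemma~\ref{lem:out} and uniqueness, $\phi=0$. As $\phi_j$ is bounded in $H^2_\loc$, compactness gives $q_3\phi_j\to0$ in $\vB$. Proposition~\ref{prop:apriori}(1) then yields $1\le C\norm{\psi_j-q_3\phi_j}_\vB\to0$, a contradiction.

By \eqref{eq:lap}, Lemma~\ref{lem:out} and uniqueness, $R(z)\psi$ converges weak-star as $z\to\lambda$ from the upper half-plane. The approach is unrestricted, so the limit is continuous in $\lambda$.
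\end{proof}

\subsection{Wave operators and eigenfunctions}

\begin{proof}[Proof of Theorems~\ref{thm:wave}(2)--(4) and~\ref{thm:eigen}]
By Lemma~\ref{lem:out} and its complex conjugate, $\xi_\mp(R(\lambda\pm\i0)\psi)=0$. Thus \eqref{eq:wave} holds exactly for
\[
\vF^\pm(\lambda)\psi=\pm(2\pi\i)^{-1}\xi_\pm\bigl(R(\lambda\pm\i0)\psi\bigr).
\]
These operators are locally uniformly bounded by \eqref{eq:norm} and \eqref{eq:lap}. Taking $\phi_j=R(\lambda\pm\i0)\psi_j$ in \eqref{eq:green} gives \eqref{eq:parseval}.

Taking $\phi_1=\Phi_\lambda^\pm[\xi]$ and $\phi_2=R(\lambda\pm\i0)\psi$ gives, for $\xi\in H^2$,
\[
\inp{\xi,\vF^\pm(\lambda)\psi}=\inp{\Phi_\lambda^\pm[\xi],\psi}-\inp{\Psi_\lambda^\pm[\xi],R(\lambda\pm\i0)\psi}.
\]
Hence $\vF^\pm(\lambda)\psi$ is weakly continuous in $\lambda$. Its norm is continuous by \eqref{eq:parseval}, and (3) follows.

The last identity also says that
\[
\vF^\pm(\lambda)^*\xi=\Phi_\lambda^\pm[\xi]-R(\lambda\mp\i0)\Psi_\lambda^\pm[\xi].
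\]
This function lies in $\vE_\lambda$ and has $\xi_\pm=\xi$. By \eqref{eq:norm} the maps $\xi_\pm(\cdot)$ are bounded on the closed subspace $\vE_\lambda$, so both properties extend to all $\xi\in\Sigma$. In particular $\vF^\pm(\lambda)^*$ is bounded below, and therefore $\vF^\pm(\lambda)$ is surjective.

Conversely let $\phi\in\vE_\lambda$. Applying \eqref{eq:green} to $\phi$ and $R(\lambda\pm\i0)\psi$ gives $\phi=\vF^\pm(\lambda)^*\xi_\pm(\phi)$. Since $\vF^-(\lambda)^*=\vF^+(\lambda)^*S(\lambda)$, we get $\xi_+(\phi)=S(\lambda)\xi_-(\phi)$. The remaining claims follow from \eqref{eq:norm} and \eqref{eq:parseval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Let $E$ be the spectral measure of $H$ and $\Delta$ a bounded interval. Stone's formula, \eqref{eq:lap} and \eqref{eq:parseval} give $\norm{1_\Delta\vF^\pm\psi}=\norm{E(\Delta)\psi}$ for $\psi\in\vB$. So $\vF^\pm$ extends to an isometry with $(\vF^\pm)^*1_\Delta\vF^\pm=E(\Delta)$. Expanding the square shows $\norm{1_\Delta\vF^\pm\psi-\vF^\pm E(\Delta)\psi}^2=0$, which is the intertwining property.

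If $G$ is orthogonal to the range, then $\int_\Delta\inp{G(\lambda),\vF^\pm(\lambda)\psi}\,\d\lambda=0$ for all $\Delta$ and all $\psi\in\vB$. Let $\psi$ run through a countable dense set. The surjectivity of $\vF^\pm(\lambda)$ gives $G=0$ almost everywhere.
\end{proof}

\subsection{Parabolic spaces}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}(1) and of its last assertion]
For compactly supported $\phi\in H^2$ we have $\phi=R(z)(H-z)\phi$. So \eqref{eq:lap} gives $\norm\phi_{\vB^*}\le C\norm{(H-\lambda)\phi}_\vB$. If $\phi$ is any solution of $(H-\lambda)\phi=0$, we apply this to $\chi_R\phi$ and use \eqref{eq:ball}:
\begin{equation}\label{eq:liminf}
\norm\phi_{\vB^*}\le C\liminf_{R\to\infty}R^{-1/4}\norm{1_{\{r<R\}}\phi}.
\end{equation}
This is the last assertion. It shows that $\vE_\lambda$ is unchanged when $\vB^*$ is replaced by $\vB^*(f)$. The existence statements now follow from \eqref{eq:incl}. The uniqueness statements, the norm formula and the lower bound for $\vF^\pm(\lambda)^*$ in $\vB^*(f)$ follow from the parabolic version of \eqref{eq:norm}. That lower bound gives surjectivity on $\vB(f)$.
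\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}(2)]
We quote the following from \cite[Section 2]{AIIS1}. Under Condition~\ref{cond:aiis} there is $\beta>0$ such that, locally uniformly in $\lambda$ and for $0<|\mu|<1$,
\begin{equation}\label{eq:quote}
\begin{split}
\norm{R(z)\psi}_{\vB^*(f)}&\le C\norm\psi_{\vB(f)},\\
\norm{f^{\beta-1/2}(1-x/r)^{1/2}R(z)\psi}&\le C\norm{f^\beta\psi}_{\vB(f)} .
\end{split}
\end{equation}
Moreover $f^{-1}R(z)f^{-1}$ extends norm continuously to the real axis from either side. This gives the parabolic version of Theorem~\ref{thm:wave}(1).

The operator $\tilde H=H_0+\eta_4(q_1+q_2)$ satisfies both Conditions~\ref{cond:main} and~\ref{cond:aiis}, since $x\simeq r\simeq f^2$ on $\supp\eta_4$. It agrees with $H$ near $\supp\eta_1$. We mark the associated objects by a tilde.

\emph{Step I: asymptotics.} Let $\psi\in C_c^\infty$ and $K(z)\psi=\eta_1\psi+[H,\eta_1]R(z)\psi$, so that $\eta_1R(z)\psi=\tilde R(z)K(z)\psi$. Outside a compact set, $\supp\nabla\eta_1$ lies in $\{x\le|y|\le2x\}$, and $\partial^\alpha\eta_1=\vO(f^{-2|\alpha|})$. We apply \eqref{eq:cacc} on dyadic pieces of $\{x/2\le|y|\le3x\}$. By \eqref{eq:quote}, $f^{1/2+\beta}K(z)\psi$ is then bounded in $\vH$. As $R(z)\psi$ is continuous in $H^1_\loc$ up to the real axis, $K(z)\psi$ is continuous in $\vB(f)$ up to the real axis. Put
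\[
\vF^\pm(\lambda)\psi=\tilde\vF^\pm(\lambda)K(\lambda\pm\i0)\psi ,
\]
which is continuous in $\lambda$. By \eqref{eq:quote}, $(1-\eta_1)R(\lambda\pm\i0)\psi\in\vB_0^*(f)$. Hence the parabolic version of \eqref{eq:wave} holds. By \eqref{eq:norm} and \eqref{eq:quote}, $\vF^\pm(\lambda)$ extends to $\vB(f)$ with locally uniform bounds, and Theorem~\ref{thm:wave}(2),(3) follow.

Interchanging $H$ and $\tilde H$, we find $\vF^\pm(\lambda)\tilde K(\lambda\pm\i0)\psi=\tilde\vF^\pm(\lambda)\psi$. So $\vF^\pm(\lambda)$ has dense range.

\emph{Step II: the identity \eqref{eq:parseval}.} Let $\zeta_\rho=\chi(f/\rho)$. Suppose $\phi\in\vB^*(f)$ and $\psi=(H-\lambda)\phi\in\vB(f)$. We use \eqref{eq:ims} with $\zeta=\inp r^{-1/2}\zeta_\rho\chi_R$ and let $R\to\infty$. Since $|x|+|q_1+q_2|\le C\inp r$, we get $\inp r^{-1/2}\nabla\phi\in\vB^*(f)$. Hence $\nabla\zeta_\rho\cdot\nabla\phi$ and $[H,\zeta_\rho]\phi$ are $\vO(\rho^{-1/2})$ in $\vH$, with support in $\{\rho\le f\le2\rho\}$. Thus $\zeta_\rho\phi$ is in the domain of $H$, and
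\[
\Im\inp{\zeta_\rho\phi,\zeta_\rho\psi}=\Im\inp{\zeta_\rho\phi,\nabla\zeta_\rho\cdot\nabla\phi}.
\]
Apply this to $H$ and $\phi=R(\lambda\pm\i0)\psi$, $\psi\in C_c^\infty$, and also to $\tilde H$ and $\eta_1\phi$. The right-hand sides differ by $o(1)$, because $(1-\eta_1^2)\phi\in\vB_0^*(f)$. So \eqref{eq:parseval} for $\tilde H$ implies \eqref{eq:parseval} for $H$. In particular $S(\lambda)$ is defined and unitary.

\emph{Step III: eigenfunctions.} For $\xi_\pm=\vF^\pm(\lambda)\psi$ the function $\vF^\pm(\lambda)^*\xi_\pm=\delta(H-\lambda)\psi$ solves the eigenequation. By \eqref{eq:wave} it satisfies the parabolic version of \eqref{eq:asym}. By density the same holds whenever $\xi_+=S(\lambda)\xi_-$. By \eqref{eq:norm}, $\vF^\pm(\lambda)^*$ is bounded below. So $\vF^\pm(\lambda)$ is surjective, and the range of its adjoint is the annihilator of its kernel.

Finally let $\phi\in\vB^*(f)$ solve $(H-\lambda)\phi=0$, and let $\vF^+(\lambda)\psi=0$. Then $R(\lambda+\i0)\psi\in\vB_0^*(f)$, and by the bounds of Step II
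\[
\inp{\phi,\psi}=\lim_{\rho\to\infty}\inp{[H,\zeta_\rho]\phi,R(\lambda+\i0)\psi}=0 .
\]
So $\phi$ is in the range of $\vF^+(\lambda)^*$. This proves Theorem~\ref{thm:eigen}. The proof of Theorem~\ref{thm:fourier} is unchanged.
\end{proof}

\section{Proof of the key estimates}\label{sec:key}

\subsection{A weighted commutator}
Fix $\kappa\in(0,1]$ with $\kappa^2\norm{\dot\chi}_\infty\le1/8$. For $X\ge2$ set
\[
\beta=\kappa X^{1/2}\chi(x/X),\qquad\varphi=-\int_x^\infty\beta\le0 .
\]

\begin{lemma}\label{lem:carleman}
There are $X_0$ and $C$ such that for all $X\ge X_0$ and $\phi\in C_c^\infty$, with $\psi=(H_1-z)\phi$,
\[
\norm{\e^\varphi\phi}_{\vB^*}^2+\norm{1_{\{x>8X\}}t^{-3/2}\nabla_y\phi}^2\le CX\bigl(\norm{\e^\varphi\psi}_\vB^2+|\mu|\norm\phi^2+|\mu|\norm\psi^2\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step I: an identity.} Let $\breve f$ be smooth and convex, with $\breve f(\tau)=1$ for $\tau\le1/2$ and $\breve f(\tau)=\tau$ for $\tau\ge2$. For $Y\ge4X$ put
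\[
w=(Y\breve f(x/Y))^{-1/2},\qquad b=-w'\ge0,\qquad A=\tfrac12(wp_x+p_xw).
\]
Then $w=Y^{-1/2}$ for $x\le Y/2$ and $w=x^{-1/2}$ for $x\ge2Y$. Also $w\le\min\{Y^{-1/2},2/t\}$ and $2xb\le w$, and $|w^{(j)}|\le Cx^{-j}w$ for $x>0$, $j\le3$. Note that $w$ is constant on $\supp\beta$, and $\varphi=0$ on $\supp b$.

Set $u=\e^\varphi\phi$ and $\Psi=\e^\varphi\psi$, so that
\[
\Psi=\bigl(H_1-z-\tfrac12\beta^2+\tfrac\i2(\beta p_x+p_x\beta)\bigr)u .
\]
Integration by parts gives
\begin{align*}
2\Im\inp{Au,\Psi}&=\int(2w\beta-b)|u'|^2+\int\bigl(w(1-V'+\beta\beta'-\tfrac12\beta'')+\tfrac14b''\bigr)|u|^2\\
&\quad+2\Im\inp{Au,q_2u}-2\mu\inp{u,Au},\\
2\Re\inp{bu,\Psi}&=\int b|\nabla u|^2+\int\bigl(2b(V+q_2-x-\lambda)-\tfrac12b''\bigr)|u|^2 .
\end{align*}
Adding the two, we obtain
\begin{equation}\label{eq:sum}
\begin{split}
&\int2w\beta|u'|^2+\int b|\nabla_yu|^2+\int M|u|^2\\
&\qquad=2\Im\inp{Au,\Psi}+2\Re\inp{bu,\Psi}-2\Im\inp{Au,q_2u}+2\mu\inp{u,Au},
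\end{split}
\end{equation}
where
\[
M=w(1-V'+\beta\beta'-\tfrac12\beta'')-2xb-\tfrac14b''+2b(V+q_2-\lambda).
\]
We have $|V'|,|\beta\beta'|\le1/8$ and $\beta''=\vO(X^{-3/2})$. So for large $X$, $M\ge\frac12Y^{-1/2}$ when $x\le Y/2$, and $M\ge-C\omega w$ when $x>Y/2$.

\emph{Step II: error terms.} Put
\[
N=\sup_{Y\ge4X}Y^{-1/2}\int_{x<Y/2}|u|^2,\qquad L=N^{1/2}+\norm\Psi_\vB .
\]
Let $R\ge X$. By the definition of $N$, and by \eqref{eq:cacc} with $\zeta=\e^\varphi\chi(x/R)$,
\[
\norm{1_{\{x<R\}}u}\le CR^{1/4}L,\qquad\norm{1_{\{x<R\}}u'}\le CR^{3/4}L .
\]
Therefore
\[
\norm{F_nAu}+\norm{F_nbu}\le C\max\{X^{1/4},2^{n/2}\}L .
\]
The first two terms on the right of \eqref{eq:sum} are thus at most $CX^{1/4}L\norm\Psi_\vB$. Summing over the slabs $I_n$, we also get
\[
\int_{x>X}\bigl(|Au||q_2u|+\omega w|u|^2\bigr)\le\epsilon(X)L^2,
\]
where $\epsilon(X)$ denotes a quantity that tends to zero as $X\to\infty$, by the summability of $\omega$. For $x<X$ we have $\beta=\kappa X^{1/2}$, whence
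\[
2\int_{x<X}|Au||q_2u|\le\int w\beta|u'|^2+CX^{-1/2}N .
\]
Finally, by \eqref{eq:cacc} with $\zeta=t^{-1}$,
\[
|\inp{u,Au}|=\Bigl|\Im\int w\e^{2\varphi}\bar\phi\phi'\Bigr|\le C\norm\phi\norm{t^{-1}\phi'}\le C(\norm\phi^2+\norm\psi^2).
\]

\emph{Step III.} We have shown that, uniformly in $Y\ge4X$,
\begin{align*}
&\tfrac12Y^{-1/2}\int_{x<Y/2}|u|^2+\int b|\nabla_yu|^2\\
&\qquad\le\epsilon(X)L^2+CX^{1/4}L\norm\Psi_\vB+C|\mu|(\norm\phi^2+\norm\psi^2).
\end{align*}
Take the supremum over $Y$. For large $X$ we can absorb $N$ and obtain
\[
N\le CX^{1/2}\norm\Psi_\vB^2+C|\mu|(\norm\phi^2+\norm\psi^2).
\]
Since $\norm u_{\vB^*}^2\le CX^{1/2}N$, the first term in the lemma is bounded as claimed. For the second term take $Y=4X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let first $\phi\in C_c^\infty$ and $X=X_0$. Choose $a>0$ with $q_2-x-\lambda\ge1$ for $x\le-a$. By \eqref{eq:ims} with $\zeta=\chi(x+a+2)$,
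\[
\norm{1_{\{x<-a-1\}}\phi}\le C\bigl(\norm{1_{\{-a-1<x<-a\}}\phi}+\norm\psi\bigr).
\]
Hence $\norm\phi_{\vB^*}\le C(\norm{\e^\varphi\phi}_{\vB^*}+\norm\psi)$. Moreover $|\mu|\norm\phi^2\le\norm\phi_{\vB^*}\norm\psi_\vB$. So Lemma~\ref{lem:carleman} and \eqref{eq:cacc} give
\[
\norm\phi_{\vB^*}+\norm{t^{-3/2}\nabla_y\phi}\le C\norm{(H_1-z)\phi}_\vB .
\]
This estimate and the lemma extend to compactly supported $\phi\in H^2$. We apply the estimate to $\chi_R\phi$. By \eqref{eq:ball}, $[H_1,\chi_R]\phi$ is bounded in $\vB$ if $\phi\in\vB^*$, and it tends to zero if $\phi\in\vB_0^*$. Since $q_3\phi\in\vB$, Fatou's lemma proves (1) and (2).

Let $\phi\in\vE_\lambda\cap\vB_0^*$, and let $\supp q_3\subset\{x\le a\}$. In the same way Lemma~\ref{lem:carleman} with $\mu=0$ gives
\[
\norm{\e^\varphi\phi}_{\vB^*}\le CX^{1/2}\e^{\varphi(a)}\norm{q_3\phi}_\vB .
\]
For $x\ge a+1$ and large $X$ we have $\varphi(x)-\varphi(a)\ge\kappa X^{1/2}$. Letting $X\to\infty$, we find $\phi=0$ for $x>a+1$. Unique continuation proves (3).
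\end{proof}

\subsection{Outgoing and incoming parts}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Uniqueness follows from \eqref{eq:norm}. In this proof norms of functions of $x$ are taken in $\Sigma$, and $L^1$ refers to $([2,\infty),\d x)$.

\emph{Step I: smoothness bounds.} Let $u=t^{1/2}\phi$ and $v=t^{-1}u'$. By \eqref{eq:liou},
\[
u'=tv,\qquad v'=-t(1-s)u+t^{-1/2}\tilde\psi,\qquad\tilde\psi\in\vB .
\]
The Cauchy--Schwarz inequality on each $I_n$ shows $t^{-1/2}\norm{\tilde\psi}\in L^1$. Since $\phi$ and $t^{-1}\phi'$ lie in $\vB^*$,
\begin{equation}\label{eq:uv}
\sup_{n\ge1}\int_{I_n}(\norm u^2+\norm v^2)\,\frac{\d x}x<\infty .
\end{equation}
By Proposition~\ref{prop:apriori}(2) and \eqref{eq:sform},
\begin{equation}\label{eq:su}
x^{-1}\norm{|s|^{1/2}u}^2\in L^1 .
\end{equation}
Let $m=\dot\vartheta$, which vanishes near $0$. By \eqref{eq:der} and \eqref{eq:uv}, modulo $L^1$,
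\[
\bigl(x^{-1}t^{-1}\Re\inp{u,m(s)^2v}\bigr)'=x^{-1}\norm{m(s)v}^2-x^{-1}\inp{u,(1-s)m(s)^2u}.
\]
The last term is integrable by \eqref{eq:su}. By \eqref{eq:uv} the function differentiated on the left tends to zero along a sequence. Hence
\begin{equation}\label{eq:sv}
x^{-1}\norm{\dot\vartheta(s)v}^2\in L^1 .
\end{equation}

\emph{Step II: convergence.} Put $m_1=k\vartheta$ and
\[
a_\pm=\tfrac12\bigl(m_1(s)u\mp\i\vartheta(s)v\bigr).
\]
Using $k^2\vartheta(s)=(1-s)\vartheta(s)$, \eqref{eq:der} and \eqref{eq:uv}, we find
\[
a_\pm'\mp\i tk(s)a_\pm=e_\pm-\tfrac1{2x}\,s\bigl(\dot m_1(s)u\mp\i\dot\vartheta(s)v\bigr),\qquad\norm{e_\pm}\in L^1 .
\]
Pair this with $U_\lambda^\pm\xi$, $\norm\xi=1$, and move a factor $|s|^{1/2}1_{\{|s|\le1/2\}}$ onto $U_\lambda^\pm\xi$. Lemma~\ref{lem:prop}(1) gives
\[
\Bigl\|\bigl[(U_\lambda^\pm)^*a_\pm\bigr]_{x_1}^{x_2}\Bigr\|\le\int_{x_1}^{x_2}\norm{e_\pm}\,\d x+C\Bigl(\int_{x_1}^{x_2}\bigl(\norm{|s|^{1/2}u}^2+\norm{\dot\vartheta(s)v}^2\bigr)\frac{\d x}x\Bigr)^{1/2}.
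\]
By \eqref{eq:su} and \eqref{eq:sv} the limits $\xi_\pm=(2\pi)^{1/2}\lim_{x\to\infty}(U_\lambda^\pm)^*a_\pm$ exist.

Write $u\approx\tilde u$ if $\int_{I_n}\norm{u-\tilde u}^2\,\d x/x\to0$. By \eqref{eq:su},
\[
u\approx\vartheta(s)u,\qquad u\approx m_1(s)u=a_++a_-\approx(2\pi)^{-1/2}(U_\lambda^+\xi_++U_\lambda^-\xi_-).
\]
The second chain is \eqref{eq:asym}.

\emph{Step III: Green's formula.} Integration by parts shows that the left side of \eqref{eq:green} is the limit, as $x\to\infty$, of
\[
\tfrac12\bigl(\inp{\phi_1',\phi_2}-\inp{\phi_1,\phi_2'}\bigr)=\tfrac12\bigl(\inp{v_1,u_2}-\inp{u_1,v_2}\bigr).
\]
We compute this limit by averaging over $I_n$ with respect to $\d x/x$. By \eqref{eq:uv} and Step II we may first replace $v_j$ by $\vartheta(s)v_j=\i(a_{j+}-a_{j-})$, and then $u_j$ by $a_{j+}+a_{j-}$. The mixed terms cancel, and we are left with $-\i(\inp{a_{1+},a_{2+}}-\inp{a_{1-},a_{2-}})$. This converges to the right side of \eqref{eq:green}.
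\end{proof}

\section{WKB asymptotics}\label{sec:wkb}

Here $q_1$ is the original potential, and $t\ge2$ is the independent variable. Thus $h=\frac12p_y^2+Q$, $s=2(h-\lambda)/t^2$, and $U=U_\lambda^+$ solves $\partial_tU=\i t^2k(s)U$.

\subsection{Paraxial approximation}

\begin{proof}[Proof of Theorem~\ref{thm:wkb}(1)]
We show that $W=\e^{\i\theta_\lambda}P$ is equivalent to $U$. Let $\pi_R=\chi(|p_y|/R)$. Its convolution kernel gives $\norm{[Q,\pi_R]}\le CR^{-1}\norm{\nabla_yQ}_\infty$. By \eqref{eq:lip} the same bound holds for $[t^2k(s),\pi_R]$. Hence
\[
\norm{U^*\pi_RU-\pi_R}+\norm{W^*\pi_RW-\pi_R}\le C/R .
\]
So $(1-\pi_R)U\xi$ and $(1-\pi_R)W\xi$ tend to zero as $R\to\infty$, uniformly in $t$ and $\lambda$.

Write $k(\tau)=1-\tau/2+\tau k_1(\tau)$, so that $|k_1(\tau)|\le C\min\{1,|\tau|\}$. Then
\[
\partial_t(U^*\pi_RW)=\i U^*\bigl([Q,\pi_R]-2k_1(s)(h-\lambda)\pi_R\bigr)W .
\]
Here
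\[
(h-\lambda)\pi_R=\pi_{2R}(h-\lambda)\pi_R+[Q,\pi_{2R}]\pi_R,\qquad\norm{k_1(s)\pi_{2R}}\le C_Rt^{-2}.
\]
The derivative is therefore integrable in norm, and $U^*\pi_RW$ converges in norm, locally uniformly in $\lambda$. It follows that both $U^*W$ and $W^*U$ converge strongly, locally uniformly in $\lambda$. The limit is unitary and strongly continuous.
\end{proof}

\subsection{Phase function}

\begin{proof}[Proof of Theorem~\ref{thm:wkb}(2)]
\emph{Step I: smoothing.} Let $\tilde Q$ be the convolution of $Q$ in $y$ with an even mollifier of width $t^{1/2}$, and set $\tilde q(t,g)=\tilde Q(t,tg)$. In either case (a) or (b) there is $e\in L^1([2,\infty))$ with
\[
\norm{Q-\tilde Q}_\infty\le e,\qquad\norm{\nabla_g\tilde q}_\infty\le te,\qquad\norm{\nabla_g^j\tilde q}_\infty\le t^{j/2}e\quad(j=2,3,4).
\]
The propagator $\tilde P$ of $\frac12p_y^2+\tilde Q$ is equivalent to $P$. Define a unitary operator by
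\[
(D(t)b)(y)=t^{-(d-1)/2}\e^{\i y^2/(2t)}b(y/t).
\]
Then $D^*\tilde P$ is generated by $p_g^2/(2t^2)+\tilde q$.

We shall use the following consequence of Gronwall's inequality and Fubini's theorem. If $F\ge0$ satisfies $F(t)\le C+\int_T^t(aF+G)$, where $a,G\ge0$ and $a,\,t^{-\gamma}G\in L^1$ for some $\gamma>0$, then
\begin{equation}\label{eq:gron}
t^{-\gamma}F\in L^\infty,\qquad t^{-\gamma-1}F\in L^1 .
\end{equation}

\emph{Step II: the Hamilton--Jacobi equation.} Choose $T\ge2$ with $\epsilon:=\int_T^\infty e<1/4$. We solve
\[
\partial_t\sigma+\tfrac1{2t^2}|\nabla_g\sigma|^2+\tilde q=0,\qquad\sigma(T,\cdot)=0,
\]
by characteristics, and put $\sigma=0$ for $t<T$. Let $m_j(t)=\norm{\nabla_g^j\sigma}_\infty$. The solution stays smooth in $g$ as long as $m_2$ stays bounded. Differentiating the equation twice and integrating along characteristics, we get
\[
m_2(t)\le\int_T^t(\tau e+\tau^{-2}m_2^2)\,\d\tau .
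\]
As long as $m_2\le t/2$, both $m_2/t$ and $\int_T^t\tau^{-2}m_2$ are therefore at most $\epsilon+\frac12\int_T^t\tau^{-2}m_2$. Hence both are at most $2\epsilon<1/2$. So $\sigma$ is global and $t^{-2}m_2\in L^1$.

Differentiating the equation once, three times and four times, we can apply \eqref{eq:gron} with $a=Ct^{-2}m_2$ and, up to constants,
\[
(F,G,\gamma)=(m_1,te,1),\quad(m_3,t^{3/2}e,\tfrac32),\quad(m_4,t^2e+t^{-2}m_3^2,2),
\]
in this order. We obtain
\begin{equation}\label{eq:m}
m_1\le Ct,\quad m_3\le Ct^{3/2},\qquad t^{-2}m_1,\ t^{-5/2}m_3,\ t^{-3}m_4\in L^1 .
\end{equation}

\emph{Step III: convergence.} Let $Z=t^{-2}\nabla_g\sigma$. For $\iota=0,1$ let $B_\iota(t)$, $t\ge T$, be the unitary propagator of
\[
\partial_tb+Z\cdot\nabla b+\tfrac12(\operatorname{div}Z)b=\tfrac{\i\iota}{2t^2}\Delta b .
\]
Up to a constant unitary factor on the right, $B_1=\e^{-\i\sigma}D^*\tilde P$. The operator $B_0$ is the unitary transport along the flow of $Z$. Since $\norm Z_{C^1}\in L^1$, this flow converges in $C^1$ to a bi-Lipschitz diffeomorphism. So $B_0(t)$ converges strongly to a unitary operator.

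For $b=B_\iota b_0$, $b_0\in C_c^\infty$, put $n_j=\norm{\nabla^jb}$. Since $\Delta$ commutes with derivatives, the energy method gives
\[
\partial_tn_1\le Ct^{-2}(m_2n_1+m_3),\qquad\partial_tn_2\le Ct^{-2}(m_2n_2+m_3n_1+m_4).
\]
By \eqref{eq:m} and \eqref{eq:gron} with $\gamma=1/2$ we get $n_1\le Ct^{1/2}$. Then \eqref{eq:gron} with $\gamma=1$ gives $t^{-2}n_2\in L^1$. By Cook's argument $B_0^*B_1$ and $B_1^*B_0$ converge strongly. So $B_1$ converges strongly to a unitary operator. Consequently $\e^{\i\theta_\lambda}D\e^{\i\sigma}$ is equivalent to $U$.

In case (b), \eqref{eq:gron} applies to $m_1$ with $G=t\norm{\nabla_yQ}_\infty$ and $\gamma=1/2$, and it gives $t^{-2}m_1^2\in L^1$. Then $\sigma+\int_2^tQ(\tau,\tau g)\,\d\tau$ converges uniformly. So we may replace $\sigma$ by the stated integral. Both choices satisfy $|\partial_t\sigma|\le C$ and $|\nabla_g\sigma|\le Ct$.

\emph{Step IV: parabolic coordinates.} We have shown that one may use the waves
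\[
(2\pi)^{-1/2}1_{\{x\ge2\}}t^{-d/2}\exp\bigl(\pm\i(\theta_\lambda(t)+y^2/(2t)+\sigma(t,y/t))\bigr)\xi(y/t).
\]
For bounded $g=y/f$ and $f\to\infty$, the identity $t^2=f^2-g^2$ gives $t=f+\vO(f^{-1})$, $y/t=g+\vO(f^{-2})$, and
\[
\theta_\lambda(t)+y^2/(2t)+\sigma(t,y/t)=\theta_\lambda(f)+\sigma(f,g)+\vO(f^{-1}).
\]
Also $J^{1/2}=t^{-d/2}(1+\vO(f^{-2}))$. Hence for $\xi\in C_c^\infty$ these waves agree with \eqref{eq:wkb} modulo $\vB_0^*(f)$, after the unitary relabeling $\xi\mapsto\e^{\mp\i\pi d/4}\xi(\pm\cdot)$. Both are bounded maps $\Sigma\to\vB^*(f)$, so the same holds for all $\xi$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $F=(r+x)^{1/2}$, $G=(r-x)^{1/2}$, and let $\Delta_F$, $\Delta_G$ denote the radial Laplacians of $\R^{d-1}$ in these variables. In this proof primes denote $\partial_F$. For $q=W(F)/(2r)$, the product $\phi=a(F)b(G)$ solves $(H-\lambda)\phi=0$ provided
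\[
(-\Delta_G+G^4-2\lambda G^2)b=Eb,\qquad(-\Delta_F-F^4-2\lambda F^2+E+2W)a=0 .
\]
If $a$ and $b$ are smooth and even, $\phi$ is smooth off the origin and locally Lipschitz, so the equation holds on all of $\R^d$. Let $b$ be the ground state of the first operator, with eigenvalue $E$. It is a Schwartz function.

Let $a_0$ be the regular solution for $W=0$ with $a_0(0)=1$. Then $\alpha=F^{(d-2)/2}a_0$ solves $\alpha''+\kappa^2\alpha=0$, where
\[
\kappa^2=F^4+2\lambda F^2-E-\tfrac14(d-2)(d-4)F^{-2}.
\]
The Liouville--Green approximation \cite[Chapter 6]{Ol} gives
\[
\alpha=cF^{-1}\bigl(\sin(\theta_\lambda(F)+c')+o(1)\bigr),\quad c\ne0,\qquad\alpha'=\vO(F),\qquad\alpha''=\vO(F^3).
\]
Take $0\le\varrho\in C_c^\infty((1,2))$ of integral one and a small $c_0>0$, and set
\[
\gamma=c_0F\bigl(1-\chi(F/2)\bigr)\int\varrho(\tau)\omega_0(\tau F)\,\d\tau,\qquad\Gamma=\int_0^F\gamma\alpha^2 .
\]
Then $|\gamma^{(j)}|\le Cc_0F^{1-j}\omega_0(F)$ for $j\le2$, and $\gamma\ge c_0F\omega_0(2F)$ for $F\ge4$. The divergence assumption gives $\Gamma\to\infty$. The function $a=a_0\e^{-\Gamma}$ solves the second equation with
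\[
2W=-4\gamma\alpha\alpha'-\gamma'\alpha^2+\gamma^2\alpha^4 .
\]
Thus $|W|\le Cc_0F\omega_0$ and $|W'|\le Cc_0F^3\omega_0$. On $\supp W$ we have $F=f$, $2r\ge f^2$ and $|\nabla f|\le1/f$. Hence $f|q|+|\nabla q|\le\omega_0(f)$ for small $c_0$.

The function $\alpha^2\e^{-2\Gamma}(1+F^2)$ is bounded and tends to zero. Since $x<Y$ implies $F<G+\sqrt{2Y}$,
\[
\int_{x<Y}|\phi|^2\le C\int_0^\infty(1+G^2)\,b^2G^{d-2}\int_0^{G+\sqrt{2Y}}\alpha^2\e^{-2\Gamma}(1+F^2)\,\d F\,\d G=o(Y^{1/2}).
\]
So $0\ne\phi\in\vE_\lambda\cap\vB_0^*$. A uniform bound for $R(\lambda+\i\mu)$ would imply \eqref{eq:liminf}, and hence $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
For a positive function $\ell(t)$, the Gaussian
\[
w=\ell^{-(d-1)/2}\exp\Bigl(\frac{\i\dot\ell y^2}{2\ell}-\frac{y^2}{2\ell^2}-\frac{\i(d-1)}2\int^t\ell^{-2}\Bigr)
\]
has constant norm and solves
\[
\i\partial_tw=\tfrac12(p_y^2+\Omega y^2)w,\qquad\Omega=\ell^{-4}-\ddot\ell/\ell .
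\]
Let $q=Q=\frac12\Omega y^2\chi(|y|/L)$ for large $t$, cut off smoothly so as to vanish for small $t$. We make one of the choices
\[
(\ell,L)=(t^{1/2},\ t^{1/2}\log t),\qquad(\ell,L)=\bigl(t/\log t,\ t(\log t)^{-1/4}\bigr).
\]
Then $\Omega=\vO(t^{-2})$ and $\Omega=\vO(t^{-2}/\log t)$, respectively. On $\supp q$ we have $f\simeq t$, and each $x$-derivative gains a factor $t^{-2}$. This gives the two families of bounds. In both cases $q$ is bounded, $\partial_xq=\vO(t^{-2})$, and $\norm{\nabla_yQ}_\infty$ is integrable. So Theorem~\ref{thm:wkb}(1) applies.

Since $L^2/\ell^2\ge(\log t)^{3/2}$ for large $t$, the norm
\[
\norm{(\i\partial_t-\tfrac12p_y^2-Q)w}\le C\e^{-cL^2/\ell^2}
\]
is integrable. Hence $P(t)^*w(t)$ converges to some $\xi\ne0$. By the surjectivity of $\vF^+(\lambda)$ there is $\psi\in\vB(f)$ such that $\phi=R(\lambda+\i0)\psi$ does not lie in $\vB_0^*(f)$ and, for large $x_0$,
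\[
\phi-1_{\{x>x_0\}}t^{-1/2}\e^{\i\theta_\lambda(t)}w\in\vB_0^*(f).
\]
Since $\ell=o(t)$ and $|g|\le|y|/t$, we have $1_{\{|g|>\epsilon\}}\phi\in\vB_0^*(f)$ for every $\epsilon>0$. If $\phi$ agreed with an outgoing wave \eqref{eq:wkb} modulo $\vB_0^*(f)$, the amplitude of that wave would vanish for $|g|>\epsilon$ for every $\epsilon$. It would then be zero, contradicting $\phi\notin\vB_0^*(f)$.
\end{proof}

\begin{thebibliography}{AIIS2}

\bibitem[AIIS1]{AIIS1} T. Adachi, K. Itakura, K. Ito, E. Skibsted, \emph{Spectral theory for $1$-body Stark operators}, J. Differential Equations 268 (2020), 5179--5206.

\bibitem[AIIS2]{AIIS2} T. Adachi, K. Itakura, K. Ito, E. Skibsted, \emph{Stationary scattering theory for $1$-body Stark operators, I}, arXiv:1905.03539.

\bibitem[Da]{Da} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014), 740--747.

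\bibitem[De]{De} S. A. Denisov, \emph{An evolution equation as the WKB correction in long-time asymptotics of Schr\"odinger dynamics}, arXiv:0908.4289.

\bibitem[DG1]{DG1} J. Derezi\'nski, C. G\'erard, \emph{Scattering theory of classical and quantum $N$-particle systems}, Springer, 1997.

\bibitem[DG2]{DG2} J. Derezi\'nski, C. G\'erard, \emph{Long-range scattering in the position representation}, J. Math. Phys. 38 (1997), 3925--3942.

\bibitem[Gr]{Gr} G. M. Graf, \emph{A remark on long-range Stark scattering}, Helv. Phys. Acta 64 (1991), 1167--1174.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.

\bibitem[IS1]{IS1} K. Ito, E. Skibsted, \emph{Stationary scattering theory for $1$-body Stark operators, II}, arXiv:2012.08260.

\bibitem[IS2]{IS2} K. Ito, E. Skibsted, \emph{Scattering theory for $C^2$ long-range potentials}, J. Spectr. Theory 15 (2025), 353--439.

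\bibitem[JY]{JY} A. Jensen, K. Yajima, \emph{On the long range scattering for Stark Hamiltonians}, J. Reine Angew. Math. 420 (1991), 179--193.

\bibitem[La]{La} M. D. Larsen, \emph{Limiting absorption principle and radiation conditions for Schr\"odinger operators with long-range potentials}, arXiv:2209.03291.

\bibitem[NW]{NW} J. von Neumann, E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929), 465--467.

\bibitem[Ol]{Ol} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[Wh]{Wh} D. A. W. White, \emph{Modified wave operators and Stark Hamiltonians}, Duke Math. J. 68 (1992), 83--100.

\bibitem[Yf]{Yf} D. R. Yafaev, \emph{New channels in the two-body long-range scattering}, St. Petersburg Math. J. 8 (1997), 165--182.

\bibitem[Yj]{Yj} K. Yajima, \emph{Spectral and scattering theory for Schr\"odinger operators with Stark effect}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 26 (1979), 377--390.

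\end{thebibliography}

\end{document}
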